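\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\thref}[1]{Theorem~{\rm\ref{#1}}}
\newcommand{\leref}[1]{Lemma~{\rm\ref{#1}}}
\newcommand{\coref}[1]{Corollary~{\rm\ref{#1}}}
\newcommand{\seref}[1]{Section~{\rm\ref{#1}}}
\newcommand{\ttt}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Aff}{\mathbb{A}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
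\newcommand{\Pc}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Ph}{\Phi}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[McKay correspondence in arbitrary characteristic]
{McKay correspondence and equivariant sheaves on curves in arbitrary
characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act faithfully on a smooth projective curve $C$
over any field. We prove that $G$-equivariant sheaves on $C$ are derived
equivalent to modules over a finite-dimensional algebra if and only if
$C$ has no nonzero invariant regular $1$-form. Wild ramification is
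allowed. For $C=\PP$, we also extend Kirillov's equivalences, together
with their reflection functors, to all finite subgroup schemes of
$\mathrm{PGL}_2$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G$ be a finite group acting faithfully on a smooth, projective,
geometrically connected curve $C$ over a field $k$. For $C=\PP$ and
$k=\mathbb{C}$, Kirillov \cite[Section 8]{kirillov} attached to each
height function $h$ on the McKay graph $Q$ an equivalence
$$
R\Ph_h\colon \D^b(\Coh_G(\PP))\simeq \D^b(\Rep Q_h),
$$
and showed that a change of $h$ corresponds to a sequence of reflection
functors. Results of this kind are now known in several other settings.
\begin{enumerate}
\item If the action is tame and $C/G\simeq\PP$, then $\Coh_G(C)$ is the
  category of sheaves on a weighted projective line (see
  \cite{schiffmann}). By Geigle and Lenzing \cite{geigle-lenzing}, it
  has a tilting bundle.
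\item Brav \cite{brav} lifted Kirillov's equivalences to $T^*\PP$, and
  Kirillov and Thind \cite{kirillov-thind} gave a quantum version.
\item In higher dimensions, height functions for abelian groups and the
  corresponding tilting bundles were classified by Dramburg and Gasanova
  \cite{dg} and by Tomonaga \cite{tomonaga}. Tilting objects on other
  tame quotient stacks are constructed in \cite{novakovic}.
\end{enumerate}
These results, like Liedtke's McKay correspondence in positive
characteristic \cite{liedtke}, depend on complete reducibility. When the
characteristic divides the order of a stabilizer, $\Coh_G(C)$ has
infinite homological dimension, and $\OO_C$ has self-extensions in
infinitely many degrees.

We determine exactly when an equivalence exists, with no assumption on
the field or on the ramification:
$$
\begin{array}{c}
\D^b(\Coh_G(C))\simeq\D^b(\La)\\
\text{for some finite-dimensional algebra }\La
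\end{array}
\quad\Longleftrightarrow\quad H^0(C,\Omega^1_C)^G=0
$$
(\thref{t:main} and \coref{c:field}). In the tame case the condition
says that $C/G$ has genus zero. In the wild case it is strictly stronger,
but it still holds for curves of arbitrarily large genus. We prove the
criterion for all orbifold curves $\X$, not only for $[C/G]$, and over an
algebraically closed field we refine it as follows.
\begin{enumerate}
\item The condition holds if and only if the coarse curve is $\PP$, there
  is at most one wild point, and the upper ramification breaks there are
  at most $1$. The equivalence can then be given by a vector bundle.
\item One can take $\La$ of self-injective dimension at most $1$ if and
  only if $\deg\om_\X<0$, and this happens if and only if $\X$ is covered
  by $\PP$ (\thref{t:fano}). These algebras replace the path algebras of
  affine Dynkin quivers.
\item For every finite subgroup scheme of $\mathrm{PGL}_2$, Kirillov's
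  two main theorems remain true if the vertices of $Q$ are taken to be
  blocks instead of irreducible representations (\thref{t:height}).
\end{enumerate}

The proof has two main steps. First, the direct image of
$\OO\oplus\OO(1)$ under any separable cover $\PP\to\X$, ramified or not,
is a tilting bundle. Second, such a cover exists whenever
$\deg\om_\X<0$. The second step rests on a fact about local fields: a
Galois extension of $k((1/x))$ whose different exponent is less than
twice its degree is given by a polynomial $x=F(y)$
(\thref{t:local}). We deduce it from Laumon's local Fourier transform
\cite{laumon} and the bound on Katz's index of rigidity \cite{katz-rls}.

Some earlier work on the wild case is close to ours. Wild orbifold curves
and their canonical divisors were studied by Kobin \cite{kobin}. Meier
\cite{meier} decomposed direct images from modular curves to the moduli
stack of elliptic curves into a few fixed bundles, including in
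characteristics $2$ and $3$; \thref{t:push}(2) is a statement of the
same nature. Burban, Drozd and Gavran \cite{bdg} constructed tilting
objects on categorical resolutions of rational noncommutative curves.
Such a resolution enlarges the category, whereas we work with
$\D^b(\Coh_G(C))$ itself. The use of algebras of self-injective dimension
$1$ in place of path algebras, with reflection functors, appears in
\cite{gls,kulshammer}.

\section{Basic setup}\label{s:basic}
The field $k$ is algebraically closed, of characteristic $p\ge0$.
Equivalences are $k$-linear and triangulated. For a finite-dimensional
algebra $\La$, we write $\D^b(\La)$ for the bounded derived category of
finite-dimensional right modules. We call $\La$ {\em $1$-Gorenstein} if
it has injective dimension at most $1$ as a left and as a right module.

Let $L/K$ be a finite Galois extension of $K\simeq k((u))$, with group
$G$, lower ramification groups $G_i$ and upper ramification groups $G^v$
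(see \cite[Chapter IV]{serre}). Put
$$
e=|G|,\qquad s=\sum_{i\ge1}(|G_i|-1),\qquad d=e-1+s.
$$
Thus $d$ is the different exponent. Let $j$ be the largest integer with
$G_j\ne1$, and $b$ the largest real number with $G^b\ne1$; both are taken
to be $0$ if $G=1$. The definition of the upper numbering gives
\begin{equation}\label{e:breaks}
b=\frac{s+j}{e},\qquad
\frac se=\int_0^\infty\Bigl(1-\frac1{|G^v|}\Bigr)\,dv.
\end{equation}
If $t$ is a uniformizer of $L$, then $du/dt$ has valuation $d$, so
\begin{equation}\label{e:log}
\frac{du}{u}=(\text{unit})\cdot t^s\,\frac{dt}{t}.
\end{equation}
The extension is {\em wild} if $s>0$, or equivalently if $d\ge e$. In this
case write $e=qm$ with $q=|G_1|$. Then
\begin{equation}\label{e:div}
p\nmid s,\qquad m\mid s.
\end{equation}
Indeed, $G$ contains a cyclic group of order $m$, which acts linearly on
a suitable $t$, so that $u\in k[[t^m]]$. The number $d+1=e+s$ is the
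smallest exponent prime to $p$ occurring in this series.

An {\em orbifold curve} $\X$ is a smooth proper connected
Deligne--Mumford stack of dimension $1$ with trivial generic stabilizer.
The main example is $[C/G]$, for which $\Coh\X=\Coh_G(C)$. We write
$\D^b(\X)=\D^b(\Coh\X)$, $\om=\Omega^1_\X$, and $\pi\colon\X\to X$ for
the map to the coarse curve. Over the completed local ring of $x\in X$,
with fraction field $K_x$, the stack is $[\Spec\OO_{L_x}/G_x]$ for a
Galois extension $L_x/K_x$ with group $G_x$ (see
\cite[Theorem 11.3.1]{olsson}). We use $e_x,d_x,b_x$ for the invariants
of this extension. A point with $e_x>1$ is called wild or tame according
to the type of $L_x/K_x$. Comparing $\om$ with $\pi^*\om_X$ in these
charts, we get
\begin{equation}\label{e:canonical}
\deg\om=2g(X)-2+\sum_x\frac{d_x}{e_x},\qquad
\pi_*\om=\om_X\Bigl(\sum_x\lfloor d_x/e_x\rfloor\, x\Bigr).
\end{equation}

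A {\em cover} of $\X$ is a finite, generically \'etale morphism
$f\colon Y\to\X$ from a smooth connected projective curve. It is
faithfully flat. By duality for finite morphisms, $f_*$ has the right
adjoint
$$
f^!F=f^*(F\ttt\om^{-1})\ttt\om_Y,
$$
which is exact and faithful.

\begin{lemma}\label{l:lift}
Let $Y\to X$ be a finite separable morphism of smooth connected projective
curves. Assume that $L_x$ embeds in $K_y$ over $K_x$ whenever
$y\mapsto x$. Then the morphism lifts to a cover $Y\to\X$. In particular,
$\X$ has a cover.
\end{lemma}
\begin{proof}
We have $K_y\ttt_{K_x}L_x\simeq\prod_{G_x}K_y$, with $G_x$ permuting the
factors freely. Hence the normalization of $Y\times_X\X$ is $Y$, which
gives the lift. By Krasner's lemma, each of the finitely many nontrivial
$L_x$ is a completion of a finite separable extension of $k(X)$. A finite
Galois extension of $k(X)$ containing all of these satisfies the
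assumption.
\end{proof}

\section{Equivariant sheaves}
This section collects the homological facts that we need. They are
versions of standard results, with vector bundles replaced by a smaller
class of sheaves.

The completed stalk $\hat F_x$ of $F\in\Coh\X$ is a module over
$B_x=\OO_{L_x}\rtimes G_x$. The sheaf
$\HH(E,F)=\pi_*\mathcal{H}om(E,F)$ on $X$ has completed stalks
$\Hom_{B_x}(\hat E_x,\hat F_x)$. If $E$ or $F$ is torsion, then
$\Ext^i(E,F)=\bigoplus_x\Ext^i_{B_x}(\hat E_x,\hat F_x)$.

\begin{definition}
A coherent sheaf $E$ is {\em locally projective} if every $\hat E_x$ is a
projective $B_x$-module. We denote by $\Pc\subset\D^b(\X)$ the full
subcategory of objects isomorphic to bounded complexes of such sheaves.
\end{definition}

A locally projective sheaf is a vector bundle, and away from the wild
points the converse holds. If $E$ is locally projective, then $\HH(E,-)$
is exact. Its left adjoint $E\ttt\pi^*(-)$ is also exact, so
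\begin{equation}\label{e:ext}
\Ext^i(E,F)=H^i(X,\HH(E,F)).
\end{equation}
In particular, these groups vanish for $i>1$.

If $f\colon Y\to\X$ is a cover and $A$ is a vector bundle on $Y$, then
$f_*A$ is locally projective. Indeed, on each completed local ring of $Y$
the map $f$ factors through $\Spec\OO_{L_x}$, so the stalks of $f_*A$ are
induced from free $\OO_{L_x}$-modules. Since $f^!$ is faithful, the map
$f_*f^!F\to F$ is onto. Thus every coherent sheaf is a quotient of a
locally projective one. A torsion sheaf supported away from the wild
points therefore has a locally projective resolution of length one.

\begin{lemma}\label{l:perfect}
An object $T\in\D^b(\X)$ lies in $\Pc$ if and only if, for every coherent
sheaf $F$, we have $\Hom(T,F[i])=0$ for $i\gg0$. Hence any equivalence
$\D^b(\X)\simeq\D^b(\La)$ identifies $\Pc$ with the category of perfect
complexes.
\end{lemma}
\begin{proof}
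The condition is necessary by \eqref{e:ext}. Conversely, choose a bounded
above locally projective resolution $P$ of $T$. For $N\gg0$, let $M$ be
the image of $P^{-N}\to P^{-N+1}$. We have a triangle
$P^{>-N}\to T\to M[N]$, and so exact sequences
$$
\Hom(P^{>-N},F[N])\to\Ext^1(M,F)\to\Hom(T,F[N+1]).
$$
Let $F$ be one of the finitely many simple sheaves supported at a wild
point $x$. The first term vanishes by \eqref{e:ext}, and the last one
vanishes for large $N$. Since $B_x$ is finite over a complete local ring,
$\hat M_x$ has a projective cover. Its kernel has no simple quotients, so
it is zero. Thus the vector bundle $M$ is locally projective, and
$T\in\Pc$. The last claim follows because perfect complexes over $\La$
are characterized by the same vanishing condition.
\end{proof}

\begin{lemma}[Serre duality]\label{l:serre}
The functor $-\ttt\om[1]$ is a Serre functor on $\Pc$, that is,
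$\Hom(E,E')^*\simeq\Hom(E',E\ttt\om[1])$ naturally for $E,E'\in\Pc$.
\end{lemma}
\begin{proof}
First let $E,E'$ be locally projective sheaves. We claim that composition,
followed by the trace on the generic fiber, is a perfect pairing
$$
\HH(E,E')\ttt\HH(E',E\ttt\om)\to\om_X.
$$
This can be checked on completed stalks. By additivity we may take both
stalks to be $B=\OO_L\rtimes G$, whose generic fiber $(B\ttt K)^G$ is
identified with $L$. The two $\Hom$ modules become
$$
\bigoplus_{g\in G}\OO_L\,g\subset\End_K(L),\qquad
\bigoplus_{g\in G}\OO_L\,dt\,g\subset\End_K(L)\,du.
$$
The trace of the operator $ag$ on $L$ is $\Tr_{L/K}(a)$ for $g=1$, and
$0$ otherwise. The claim follows because $\OO_L\,dt/du$ is the inverse
different.

For bounded complexes, the alternating sum of traces now identifies
$\HH^\bullet(E',E\ttt\om)$ with $\HH^\bullet(E,E')^\vee\ttt\om_X$. By
\eqref{e:ext} and Serre duality on $X$, composition followed by the trace
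$\Hom(E,E\ttt\om[1])\to H^1(X,\om_X)=k$ is a perfect pairing.
\end{proof}

We call a coherent sheaf $T$ {\em tilting} if the following hold:
\begin{enumerate}
\item for every coherent $F$, the spaces $\Ext^i(T,F)$ are
  finite-dimensional, and zero for $i>1$;
\item $\Ext^1(T,T)=0$;
\item a coherent sheaf $F$ with $\RHom(T,F)=0$ is zero.
\end{enumerate}
Condition (1) is automatic for locally projective sheaves. The next lemma
is the usual tilting theorem (compare \cite[Theorem 7.6]{hvdb}). Its
proof applies over any field, and also to the category $\C$ of
\seref{s:quiver}.

\begin{lemma}\label{l:tilting}
If $T$ is tilting and $\La=\End(T)$, then
$\Ph=\RHom(T,-)\colon\D^b(\X)\to\D^b(\La)$ is an equivalence.
\end{lemma}
\begin{proof}
By (1), $\Ph$ is defined on bounded above complexes $F$, and there are
exact sequences
$$
0\to\Ext^1(T,H^{i-1}F)\to H^i\Ph(F)\to\Hom(T,H^iF)\to0.
$$
By (3), $F$ is zero, respectively bounded, if and only if $\Ph(F)$ is.
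The functor $\Ph$ has the left adjoint $\Psi=-\ttt^L_\La T$. By (2), the
unit $\mathrm{id}\to\Ph\Psi$ is an isomorphism. Hence $\Ph$ kills the
cone of the counit, and so the counit is an isomorphism too.
\end{proof}

\section{Direct images from $\PP$}
All our tilting bundles on orbifold curves come from the following
vanishing result.

\begin{lemma}\label{l:vanishing}
Let $f,g\colon\PP\to\X$ be covers. Then
$$
\Ext^1(f_*\OO(n),g_*\OO(l))=0\quad\text{if}\quad
\frac{n}{\deg f}<\frac{l+2}{\deg g}.
$$
\end{lemma}
\begin{proof}
Let $Z=\PP\times_\X\PP$, with projections $p_1,p_2$ such that
$fp_1=gp_2$. The scheme $Z$ is finite, flat and generically \'etale over
$\PP$, so it is a reduced projective curve. Adjunction, Serre duality on
$\PP$ and flat base change give
\begin{align*}
\Ext^1(f_*\OO(n),g_*\OO(l))^*
 &=\Hom(f^!g_*\OO(l),\OO(n-2))\\
 &=\Hom(p_{1*}p_2^*\OO(l),\OO(n)\ttt f^*\om).
\end{align*}
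The relative dualizing sheaf of $p_1$ is
$p_2^*(\OO(-2)\ttt g^*\om^{-1})$. Since $p_1^*f^*\om=p_2^*g^*\om$, the
last space equals
$$
H^0\bigl(Z,\;p_1^*\OO(n)\ttt p_2^*\OO(-l-2)\bigr).
$$
On a component of $Z$ of degree $c$ over $\X$, this line bundle has
degree
$$
c\Bigl(\frac{n}{\deg f}-\frac{l+2}{\deg g}\Bigr)<0.
$$
As $Z$ is reduced, there are no nonzero sections.
\end{proof}

\begin{theorem}\label{t:push}
Let $f\colon\PP\to\X$ be a cover and $\mu$ an irrational real number. Put
$$
T_\mu=f_*\bigl(\OO(n-1)\oplus\OO(n)\bigr),\qquad
n=\lfloor\mu\deg f\rfloor.
$$
\begin{enumerate}
\item $T_\mu$ is a tilting bundle.
\item The set of isomorphism classes of indecomposable summands of
  $T_\mu$ does not depend on $f$.
\item The algebra $\La=\End(T_\mu)$ is $1$-Gorenstein.
\end{enumerate}
\end{theorem}
\begin{proof}
Both $l=n-1$ and $l=n$ satisfy $l/\deg f<\mu<(l+2)/\deg f$. So by
\leref{l:vanishing}, $\Ext^1(T_\mu,T'_\mu)=0$ whenever $T_\mu,T'_\mu$ come
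from two covers, possibly equal. If $\RHom(T_\mu,F)=0$, then
$\RHom(\OO(n-1)\oplus\OO(n),f^!F)=0$. Thus $f^!F=0$, so $F=0$. This
proves (1).

Recall that a nonzero module $M$ of finite projective dimension $r$ has
$\Ext^r(M,\La)\ne0$. The bundle $T'_\mu$ corresponds to a $\La$-module
$M$, which has finite projective dimension by \leref{l:perfect}. Since
$\Ext^{>0}(M,\La)=0$, it is projective. By symmetry we get (2).

By \leref{l:serre}, the injective cogenerator $\La^*$ corresponds to
$T_\mu\ttt\om[1]$. So it has finite projective dimension, and
$$
\Ext^i(\La^*,\La)=\Ext^{i-1}(T_\mu,T_\mu\ttt\om^{-1}).
$$
The map $f^*\om\to\om_{\PP}$ is nonzero, so $f^*\om^{-1}=\OO(w)$ with
$w\ge2$. By the projection formula and \leref{l:vanishing}, the groups
above vanish for $i\ge2$. Hence $\La^*$ has projective dimension at most
$1$. It has no self-extensions and has as many non-isomorphic
indecomposable summands as $\La$, so it is a tilting module in the sense
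of \cite{bongartz}. This gives an exact sequence
$0\to\La\to I^0\to I^1\to0$ with $I^0,I^1$ injective, and (3) follows.
\end{proof}

\section{Local extensions with small different}
In this section $K=k((1/x))$ is the completion of $k(x)$ at $\infty$. For
$p>0$ we use continuous $\overline{\mathbb{Q}}_\ell$-representations of
its absolute Galois group $I$, where $\ell\ne p$. The Swan conductor of
such a representation is the integer
$$
\Sw(W)=\int_0^\infty\dim(W/W^{I^v})\,dv.
$$
We need the following published results.
\begin{enumerate}
\item[(F1)] Every representation of $I$ is the monodromy at $\infty$ of a
  lisse sheaf on $\mathbb{G}_m$ which is tame at $0$ (Katz and Gabber
  \cite{katz-gabber}; see also \cite[\S2.2.2]{laumon}).
\item[(F2)] The local Fourier transform $\F^{(\infty,\infty)}$ is an
  autoequivalence of the category of representations with all slopes
  $>1$. The transform $\F^{(0,\infty)}$ takes tame representations to
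  tame ones \cite[Theorem 2.4.3]{laumon}.
\item[(F3)] Let $\G$ be an irreducible lisse sheaf on $\mathbb{G}_m$ with
  all slopes at $\infty$ greater than $1$. The Fourier transform of its
  middle extension to $\Aff$ is, up to shift, an irreducible lisse sheaf
  on $\Aff$. Its monodromy at $\infty$ is
  $$
  \F^{(\infty,\infty)}(\G_\infty)\oplus
  \F^{(0,\infty)}(\G_0/\G_0^{I_0}),
  $$
  where $\G_\infty,\G_0$ are the local monodromies of $\G$ and $I_0$ is
  the inertia group at $0$. This is the principle of stationary phase
  (\cite[\S\S1.3.2, 2.3]{laumon}, \cite[\S\S7.3, 7.4]{katz-esde}).
\item[(F4)] A lisse sheaf on $\Aff$ with monodromy $W$ at $\infty$ has
  $\chi_c=\dim W-\Sw(W)$ (the Grothendieck--Ogg--Shafarevich formula; see
  \cite[\S2.2.1]{laumon}).
\end{enumerate}

\begin{lemma}\label{l:swan}
Let $\rho$ be an irreducible representation of $I$ of slope $>1$. There is
a tame representation $\tau$ such that $W=\rho\oplus\tau$ satisfies
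$$
\Sw(\End W)\ge(\dim W)^2.
$$
\end{lemma}
\begin{proof}
By (F2), $\rho=\F^{(\infty,\infty)}(\rho')$ for an irreducible $\rho'$ of
slope $>1$. Extend $\rho'$ to a sheaf $\G$ as in (F1); it is irreducible
because $\rho'$ is. By (F3) and (F2), there is an irreducible lisse sheaf
$\mathcal{L}$ on $\Aff$ whose monodromy at $\infty$ is
$W=\rho\oplus\tau$, with $\tau$ tame.

Let $\iota\colon\Aff\to\PP$ be the inclusion. By irreducibility, $H^0$
and $H^2$ of $\iota_*\mathcal{E}nd(\mathcal{L})$ are one-dimensional, so
its Euler characteristic is at most $2$. With $N=\dim W$, (F4) gives
$$
N^2-\Sw(\End W)+\dim\End_I(W)\le2.
$$
If $\tau\ne0$, then $\dim\End_I(W)\ge2$ and we are done. If $\tau=0$, we
get $\Sw(\End\rho)\ge N^2-1$. Also $\Sw(\rho)\ge N+1$, since the slope
exceeds $1$. Hence
$$
\Sw(\End(\rho\oplus\mathbf{1}))\ge N^2-1+2(N+1)=(N+1)^2,
$$
and we take $\tau=\mathbf{1}$ instead.
\end{proof}

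\begin{theorem}\label{t:local}
For a finite Galois extension $L/K$, the following are equivalent:
\begin{enumerate}
\item $d<2e$, that is, $s\le e$;
\item $b\le1$;
\item there is $y\in L$ such that $L=k((1/y))$ and $x=F(y)$ for a
  polynomial $F$ over $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and suppose that $b>1$. Then the extension is wild, so $s<e$
by \eqref{e:div}. Choose an irreducible representation $\rho$ of $G$ which
is nontrivial on $G^b$. It has slope $b$; let $W$ be as in
\leref{l:swan}. For $v>0$, the group $I^v$ acts on $W$ through $G^v$. If
$\chi$ is the character of this action, then
$$
\dim(\End W)^{G^v}=\frac1{|G^v|}\sum_{g\in G^v}|\chi(g)|^2
\ge\frac{(\dim W)^2}{|G^v|}.
$$
By \eqref{e:breaks}, $\Sw(\End W)\le\frac se(\dim W)^2<(\dim W)^2$. This
contradiction proves (2).

Assume (2), which by \eqref{e:breaks} means $j\le e-s$. We use an
approximation argument in the style of Krasner and Deligne
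\cite{deligne}. Let $t$ be a uniformizer of $L$, and $\nu$ the valuation
of $\overline{K}$ with $\nu(t)=1$. Write $x=\xi(t)$, where
$$
\xi(U)=F(1/U)+\epsilon(U),\qquad \deg F=e,\quad \epsilon\in Uk[[U]].
$$
Choose $t'\in\overline{K}$ with $F(1/t')=x$. Then $\nu(t')=1$ and
$\xi(t')=x+\epsilon(t')$. By Weierstrass preparation, $1/\xi(U)-1/x$ is
a unit of $\OO_K[[U]]$ times $\prod_g(U-gt)$. Therefore
$$
\sum_{g\in G}\nu(t'-gt)=\nu\bigl(1/\xi(t')-1/x\bigr)\ge2e+1.
$$
Replacing $t'$ by a conjugate over $K$, we may assume that the term with
$g=1$ is the largest. Then $\nu(t'-gt)\le\nu(t-gt)$ for $g\ne1$. Since
$\sum_{g\ne1}\nu(t-gt)=d$, we obtain
$$
\nu(t'-t)\ge2e+1-d=e-s+2>j+1\ge\nu(t-gt)\qquad(g\ne1).
$$
By Krasner's lemma, $L\subset K(t')$. As $[K(t'):K]\le e$, these fields
coincide, and $y=1/t'$ satisfies (3).

Finally, if (3) holds, then \eqref{e:log} gives $s=e-1-\deg F'$, which
implies (1).
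\end{proof}

\section{Covers by $\PP$}
We will use part of Dickson's list of finite subgroups
$H\subset\mathrm{PGL}_2(k)$, together with the ramification of
$\PP\to\PP/H$ (see \cite[Theorem 1]{valentini-madan}). Each of the
triples $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ occurs as the list of
ramification indices, provided that its entries are invertible in $k$.
For $p>0$ and $q$ a power of $p$, each of the following groups has
exactly two branch points, a wild one of index $qm$ and a tame one of
index $r$:
\begin{equation}\label{e:dickson}
\begin{array}{c|c|c}
H&(q,m,r)&\text{condition}\\ \hline
\mathrm{PGL}_2(\FF_q)&(q,\,q-1,\,q+1)&\\
\mathrm{PSL}_2(\FF_q)&(q,\,(q-1)/2,\,(q+1)/2)&p\text{ odd}\\
A_5&(3,2,5)&p=3\\
\text{dihedral of order }2r&(2,1,r)&p=2,\ r\ge3\text{ odd}
\end{array}
\end{equation}
At the wild point $G_2=1$, because $G_1$ consists of translations.

\begin{lemma}\label{l:weak}
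Let $q$ be a power of $p$, and let $m+1>q/2$. Up to rescaling $x$, the
field $k((1/x))$ has at most one Galois extension with $e=qm$, $|G_1|=q$
and $G_2=1$.
\end{lemma}
\begin{proof}
We have $L^{G_1}=k((1/z))$ with $z^m=x$. Over this field, $L$ is an
elementary abelian extension with the single break $1$. By
Artin--Schreier theory, it is generated by the roots of $w^p-w=az$, where
$a$ runs over a uniquely determined subgroup $A\subset k$ of order $q$.
Since $L/K$ is Galois, $A$ is a vector space over $\FF_p(\mu_m)$. This
field has more than $q/2$ elements. So it equals $\FF_q$, and
$A=\lambda\FF_q$ for some $\lambda\ne0$. Rescaling $z$ makes $\lambda=1$.
\end{proof}

\begin{theorem}\label{t:cover}
If $\deg\om<0$, then there is a cover $\PP\to\X$.
\end{theorem}
\begin{proof}
By \eqref{e:canonical}, $X\simeq\PP$. We construct a map $\PP\to X$
satisfying the assumption of \leref{l:lift}.

Suppose first that there are no wild points. A tame extension of $K_x$ is
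determined by its degree. If there are at most two tame points, put them
at $0,\infty$ and take $x=y^N$, where $N$ is the product of their indices.
Otherwise the indices form one of the four triples above, and we take
$\PP\to\PP/H$.

Now suppose that there is a wild point. It contributes at least $1$ to
\eqref{e:canonical}, and a tame point contributes at least $1/2$. So there
is exactly one wild point, which we put at $\infty$, and at most one tame
point, which we put at $0$. Let $L/K$ be the extension at $\infty$, with
invariants $e=qm$ and $s$, and let $r=e_0\ge1$. The inequality
$\deg\om<0$ reads
\begin{equation}\label{e:fano}
r(s-1)<e.
\end{equation}

{\em Case 1: $rs\le e$.} Let $z^r=x$, and consider the Galois extension
$L'=L(z)$ of $k((1/z))$. The degree $n=[L':L]$ is prime to $p$. By
\eqref{e:log}, the new extension has invariants $s'=ns$ and $e'=ne/r$, so
$s'\le e'$. By \thref{t:local}, $L'=k((1/y))$ and $z=F(y)$ for a
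polynomial $F$. Consider the map $\PP\to X$ given by $x=F(y)^r$. It has
one point over $\infty$, with local field $L'\supset L$; in particular it
is separable. All its local fields over $0$ contain an $r$-th root of
$x$. So \leref{l:lift} applies.

{\em Case 2: $rs>e$.} By \eqref{e:div} and \eqref{e:fano}, we have
$m\le rs-e<r$. Hence $s-1<e/r<q$. Since $s\ge q-1$ and $p\nmid s$, it
follows that $s=q-1$ and $G_2=1$. Consider the positive integers
$a=(q-1)/m$ and $c=r-m$. The inequalities $rs>e$ and \eqref{e:fano}
become
$$
ac>1,\qquad ac(q-2)<2(q-1).
$$
If $q\ge4$, then $ac=2$. If $q=3$, then $ac=2$ or $(a,c)=(1,3)$. If
$q=2$, then $m=1$ and $r\ge3$ is odd. Thus $(q,m,r)$ occurs in
\eqref{e:dickson}; let $H$ be the corresponding group. In every row
$m+1>q/2$. By \leref{l:weak}, we can identify $\PP/H$ with $X$ so that the
branch points are $\infty$ and $0$ and the extension at $\infty$ is $L$.
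Again \leref{l:lift} applies.
\end{proof}

\section{Equivalence of categories}
We can now prove the main results. The necessity of the conditions comes
from the following observation.

\begin{lemma}\label{l:obstruction}
Let $T$ correspond to $\La$ under an equivalence
$\D^b(\X)\simeq\D^b(\La)$. If $\Hom(T,T\ttt\om^{-n}[1])=0$, then
$H^0(\X,\om^{n+1})=0$.
\end{lemma}
\begin{proof}
By \leref{l:perfect}, $T\in\Pc$. So \leref{l:serre} gives
$\Hom(T,T\ttt\om^{n+1})=0$. The generic fiber of $T$ is nonzero, since
otherwise $T$ would be orthogonal to some skyscraper sheaf. A nonzero
section of $\om^{n+1}$ would give a map $T\to T\ttt\om^{n+1}$ which is
generically an isomorphism, and hence nonzero.
\end{proof}

\begin{theorem}\label{t:fano}
For an orbifold curve $\X$, the following are equivalent:
\begin{enumerate}
\item $\deg\om<0$;
\item there is a cover $\PP\to\X$;
\item $\D^b(\X)\simeq\D^b(\La)$ for a $1$-Gorenstein algebra $\La$.
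\end{enumerate}
\end{theorem}
\begin{proof}
By \thref{t:cover} and \thref{t:push}, (1) implies (2) and (2) implies
(3). Assume (3). The inverse Serre functor on perfect complexes over
$\La$ is $\RHom(\La^*,-)$. By uniqueness of Serre functors,
$-\ttt\om^{-1}$ corresponds to $\RHom(\La^*,-)[1]$. As $\La^*$ has
projective dimension at most $1$, this functor preserves the class of
complexes with no cohomology in positive degrees. Thus
\leref{l:obstruction} applies for all $n\ge0$, and no positive power of
$\om$ has a nonzero section. By \eqref{e:canonical}, $X\simeq\PP$. Some
positive power of $\om$ is pulled back from $X$, so $\deg\om<0$.
\end{proof}

\begin{theorem}\label{t:main}
For an orbifold curve $\X$, the following are equivalent:
\begin{enumerate}
\item $H^0(\X,\om)=0$;
\item $X\simeq\PP$, there is at most one wild point, and $b_x\le1$ at
  that point;
\item $\X$ has a tilting bundle;
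\item $\D^b(\X)\simeq\D^b(\La)$ for a finite-dimensional algebra $\La$.
\end{enumerate}
For $\X=[C/G]$, condition \textup{(1)} says that
$H^0(C,\Omega^1_C)^G=0$.
\end{theorem}
\begin{proof}
By \eqref{e:canonical} and Riemann--Roch, (1) holds if and only if
$g(X)=0$ and $\sum\lfloor d_x/e_x\rfloor\le1$. By \thref{t:local}, this is
equivalent to (2). Next, (3) implies (4) by \leref{l:tilting}, and (4)
implies (1) by \leref{l:obstruction} with $n=0$.

Assume (2). Let $\theta\colon\X\to\X_0$ be the map which forgets the tame
stabilizers. Thus $\X_0$ agrees with $X$ away from the wild point and
with $\X$ away from the tame points. Since $d_x<2e_x$ at the wild point,
$\deg\om_{\X_0}<0$. By \thref{t:cover} and \thref{t:push}, $\X_0$ has a
tilting bundle $T_\mu$. The bundle $T_0=\theta^*T_\mu$ is locally
projective, and \eqref{e:ext} gives
$$
\Ext^i(T_0,F)=\Ext^i(T_\mu,\theta_*F).
$$
In particular, $\Ext^1(T_0,T_0)=0$.

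For a tame point $x$, let $D_x$ be the reduced divisor on $\X$ over $x$.
Put
$$
S_{x,l}=\OO(lD_x)/\OO,\qquad
S=\bigoplus_{x\text{ tame}}\ \bigoplus_{0<l<e_x}S_{x,l}.
$$
The stalk $\hat F_x$ is a $\Z/e_x$-graded $k[[t]]$-module
$\bigoplus F_n$, with $\deg t=1$. The complex
\begin{equation}\label{e:tame}
t^l\colon F_{-l}\to F_0
\end{equation}
computes $\RHom(S_{x,l},F)$. The stalks of $S$ vanish in degree $0$, so
$\Ext^1(S,S)=0$ and $\RHom(T_0,S)=0$.

Following Bongartz \cite{bongartz}, use a basis of $\Ext^1(S,T_0)$ to
form the universal extension
$$
0\to T_0^{\,n}\to E\to S\to0.
$$
By construction, $\Ext^1(E,T_0)=0$. The vanishing results above give
$\Ext^1(T_0,E)=0$ and $\Ext^1(E,S)=0$, and hence $\Ext^1(E,E)=0$. So
$T=T_0\oplus E$ satisfies $\Ext^1(T,T)=0$.

Suppose that $E$ has a simple subsheaf $S'$. It embeds in $S$, so
$S'\simeq S_{x,1}$ for some $x$, and $\Ext^1(S',T_0)\ne0$ by
\eqref{e:tame}. On the other hand, $E/S'$ is an extension of $S/S'$ by
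$T_0^{\,n}$, so $\Ext^2(E/S',T_0)=0$. Then $\Ext^1(E,T_0)=0$ maps onto
$\Ext^1(S',T_0)$, a contradiction. Thus $E$ is a vector bundle. It agrees
with $T_0^{\,n}$ near the wild point, so it is locally projective.

Finally, let $\RHom(T,F)=0$. Then $\theta_*F=0$, so $F$ is supported at
the tame points and its stalks vanish in degree $0$. Also $\Hom(S,F)=0$,
so by \eqref{e:tame} they vanish in all other degrees. Hence $F=0$, and
$T$ is tilting.
\end{proof}

\begin{corollary}\label{c:field}
Let $k_0$ be any field, with algebraic closure $k$. Let $\X$ be a
Deligne--Mumford stack over $k_0$ such that $\X_k$ is an orbifold curve.
Then conditions \textup{(1), (3), (4)} of \thref{t:main} are equivalent
over $k_0$.
\end{corollary}
\begin{proof}
As before, (3) implies (4). Assume (4), and let $T$ correspond to $\La$.
Every coherent sheaf on $\X_k$ is defined over a finite extension of
$k_0$. By adjunction and flat base change, $T_k$ therefore satisfies the
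condition of \leref{l:perfect}. It has nonzero generic fiber, and
$\Hom(T_k,T_k[1])=0$. So the proof of \leref{l:obstruction} gives (1).

Assume (1), and let $T=T_0\oplus E$ be the bundle on $\X_k$ constructed
above. For $\gamma\in\mathrm{Aut}(k/k_0)$ we have $S^\gamma\simeq S$. By
\thref{t:push}(2), $T_0^\gamma$ has the same indecomposable summands as
$T_0$. The computation of $\Ext^1(T,T)$ thus also shows that
$\Ext^1(T^\gamma,T^{\gamma'})=0$ for all $\gamma,\gamma'$. Descend $T$ to
a finite extension of $k_0$, and let $T'$ be its direct image on $\X$.
Then $T'_k$ is an iterated extension of bundles $T^\gamma$, hence their
direct sum, and so it is tilting. Since $\Ext$ commutes with extension of
the base field, $T'$ is tilting.
\end{proof}

\begin{remark}
Faithfulness of the action cannot be dropped, even over $\mathbb{C}$. Let
$A_4$ act on an elliptic curve $C$ through an automorphism of order $3$
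with a fixed point. There are no invariant $1$-forms. However, the
sheaves on which the Klein four-group has no invariants form a direct
factor equivalent to $\Coh C$, so there is no tilting object.
\end{remark}

\section{Quiver $Q_h$ and reflection functors}\label{s:quiver}
For $C=\PP$ we can describe a whole family of equivalences explicitly,
and we can allow non-reduced groups. The argument follows
\cite{kirillov}, with projective modules and blocks in place of
irreducible representations.

Let $\dim V=2$ and $\PP=\operatorname{Proj}S^\bullet V$. Let
$G\subset\mathrm{SL}(V)$ be the scheme-theoretic preimage of a finite
subgroup scheme $\bar G\subset\mathrm{PGL}(V)$. We regard
$\C=\Coh_{\bar G}(\PP)$ as the category of $G$-equivariant sheaves on
which the central subgroup $\mu_2$ acts trivially.

Let $I$ now be the set of blocks of the group algebra $kG=k[G]^*$. For a
$G$-module $M$, write $M_i$ for its component in the block $i$. Put
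$P_i=(kG)_i$, so that $\Hom_G(P_i,M)=M_i$. Each block has a parity, given
by the action of $\mu_2$. Define a graph $Q$ on $I$ by joining $i$ and
$j$ with one edge when $\Hom_G(P_j,V\ttt P_i)\ne0$. This relation is
symmetric because $V\simeq V^*$, and it joins blocks of opposite parity.

A {\em height function} is a map $h\colon I\to\Z$ such that $h_i$ has the
parity of $i$ and $|h_i-h_j|=1$ along edges. The quiver $Q_h$ has an arrow
$i\to j$ for each edge with $h_j=h_i-1$. If $i$ is a sink, $s_i^+h$ is
obtained by increasing $h_i$ by $2$.

\begin{definition}
An object of $\Rep Q_h$ consists of finite-dimensional $G$-modules $M_i$
in the blocks $i\in I$, and $G$-maps $V\ttt M_i\to M_j$ for the arrows
$i\to j$. For a sink $i$, the functor
$S_i^+\colon\Rep Q_h\to\Rep Q_{s_i^+h}$ replaces $M_i$ by the kernel
$M_i'$ of
\begin{equation}\label{e:in}
\bigoplus_{j\to i}(V\ttt M_j)_i\to M_i.
\end{equation}
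The new maps $V\ttt M'_i\to V\ttt V\ttt M_j\to M_j$ are given by the
symplectic form on $V$.
\end{definition}

For $k=\mathbb{C}$ the blocks are the irreducible representations, and we
recover the usual quiver representations and reflection functors. Define
$\Ph_h\colon\C\to\Rep Q_h$ by
$$
\Ph_h(F)_i=\Ga(F(-h_i))_i=\Hom_\C(P_i(h_i),F),\qquad
P_i(n)=P_i\ttt\OO(n),
$$
with maps given by multiplication by $V=\Ga(\OO(1))$.

\begin{theorem}\label{t:height}
For every height function $h$, the functor
$R\Ph_h\colon\D^b(\C)\to\D^b(\Rep Q_h)$ is an equivalence. If $i$ is a
sink, then
$$
R\Ph_{s_i^+h}\simeq RS_i^+\circ R\Ph_h.
$$
\end{theorem}
\begin{proof}
Since $P_i$ is projective, $\Ext^r_\C(P_i(n),F)=H^r(\PP,F(-n))_i$. For a
sink $i$, all neighbors $j$ have $h_j=h_i+1$. Apply $\Ga(-)_i$ to the
Euler sequence
$$
0\to F(-h_i-2)\to V\ttt F(-h_i-1)\to F(-h_i)\to0.
$$
The second map becomes \eqref{e:in} for $M=\Ph_h(F)$. With a suitable
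sign, the first map followed by contraction with $v\in V$ is
multiplication by $v$. Thus $\Ph_{s_i^+h}\simeq S_i^+\Ph_h$.

To pass to derived functors, allow quasi-coherent sheaves and
infinite-dimensional modules. By the snake lemma, $S_i^+$ and the
cokernel of \eqref{e:in}, placed at $i$, form a $\delta$-functor. It is
effaceable: adding a summand $(V^*\ttt M_i)_j$ at each neighbor $j$,
mapped to $M_i$ by evaluation, makes \eqref{e:in} surjective. So $M$ is
$S_i^+$-acyclic whenever \eqref{e:in} is surjective. This holds for
$M=\Ph_h(F)$ with $F$ injective, because then
$\Ext^1_\C(P_i(h_i+2),F)=0$. The second assertion follows.

We now show that $T_h=\bigoplus_iP_i(h_i)$ is tilting. A walk from $i$ to
$j$ in $Q$ has length at least $|h_i-h_j|$, so
\begin{equation}\label{e:walk}
(V^{\ttt n}\ttt P_i)_j=0\quad\text{for }0\le n<|h_i-h_j|.
\end{equation}
As $H^1(\PP,\OO(-n-2))=(S^nV)^*$ embeds in $V^{\ttt n}$, this gives
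$\Ext^1_\C(T_h,T_h)=0$. Suppose that $R\Ph_h(F)=0$. By the second
assertion, this stays true when we raise $h$ at a vertex where it is
minimal. After finitely many such steps, $h$ takes only two values
$N,N+1$. Then $R\Ga(F(-N))=R\Ga(F(-N-1))=0$, so $F=0$.

It remains to identify $\Rep Q_h$ with the category of
$\End(T_h)$-modules. Put $n=h_i-h_j$. Then $\Ph_h(P_i(h_i))_j$ is zero
for $n<0$ and is $(S^nV\ttt P_i)_j$ for $n\ge0$. The kernel of
$V^{\ttt n}\to S^nV$ is zero for $n\le1$, and is otherwise a sum of
copies of $V^{\ttt(n-2)}$. So by \eqref{e:walk},
$$
(S^nV\ttt P_i)_j=(V^{\ttt n}\ttt P_i)_j.
$$
Every walk of length $n$ from $i$ to $j$ is a directed path in $Q_h$.
Hence $\Ph_h(P_i(h_i))$ is the object freely generated by $P_i$ at the
vertex $i$, and it represents the functor $M\mapsto M_i$. It follows that
$\Ph_h(T_h)$ is a projective generator and that
$\Hom_\C(T_h,F)=\Hom(\Ph_h(T_h),\Ph_h(F))$. Now apply \leref{l:tilting}.
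\end{proof}

Any two height functions are connected by the operations $s_i^+$ and
their inverses: as in the proof, both can be raised to the function with
values $N,N+1$, for any large $N$. So all the equivalences $R\Ph_h$ are
related by reflection functors.

\section{Example: Artin--Schreier curves}
Let $q>1$ be a power of $p$, let $j\ge1$ be prime to $p$, and let $m$
divide $j(q-1)$. Let $C$ be the smooth projective model of the curve
$$
z^q-z=w^j,
$$
which has genus $(q-1)(j-1)/2$. The group $G=\FF_q\rtimes\mu_m$ acts by
$(z,w)\mapsto(\zeta^jz+c,\zeta w)$. The quotient is $\PP$, with
coordinate $x=w^m$. The only wild point is $x=\infty$, where
$G_1=\dots=G_j=\FF_q$ and $G_{j+1}=1$. Thus
$$
e=qm,\qquad s=j(q-1),\qquad b=j/m.
$$
By \thref{t:main}, $\Coh_G(C)$ is derived equivalent to a
finite-dimensional algebra if and only if $j\le m$. Taking $m=j$ gives
tilting bundles for wild actions on curves of arbitrarily large genus.
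Taking $m=1$ and $j>1$ gives actions with quotient $\PP$ for which no
such equivalence exists.

For $q=p$ and $j=m=1$, the group $\Z/p=\langle g\rangle$ acts on $\PP$ by
translations. Its preimage in $\mathrm{SL}_2$ has two blocks, so $Q_h$ is
a single arrow. An object of $\Rep Q_h$ is a pair of $\Z/p$-modules with
two linear maps $\alpha,\beta\colon M_1\to M_0$ such that
$$
g\alpha=\alpha g,\qquad g\beta=(\alpha+\beta)g.
$$
By \thref{t:height}, this modular version of the Kronecker quiver is
derived equivalent to $\Coh_{\Z/p}(\PP)$.

\end{document}
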